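# Planar Embeddings and Other Linked Structures in Optimal Space with Almost Constant Worst-Case Update Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A half-edge structure navigates and edits a planar embedding in constant time, but spends $\Theta(\log m)$ bits on each of the $m$ edges, where $\log 12\approx 3.58$ would suffice. The best dynamic compact representation uses 4 bits per edge, logarithmic time per navigation step and superlogarithmic time per update. We show that, for any constant $\varepsilon>0$, $(\log 12+\varepsilon)m$ bits suffice to support every half-edge operation deterministically in constant worst-case time. The space drops to the optimal $m\log 12+o(m)$ bits if updates may take any superconstant time. This is one case of a general theorem: a doubly linked structure that excludes a fixed minor can be maintained, under arbitrary pointer changes, in the same time bounds and in space given by the growth rate of its class. The main tool is an algorithm that rebuilds an $n$-node succinct structure in $O(n/\log n)$ time while the structure remains in use.

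## 1. Introduction

Programs that edit maps and meshes usually keep them in a half-edge or quad-edge structure [15], where each navigation step and each edit touches a constant number of pointers. Those pointers take a logarithmic factor more space than the embedding needs. For a fixed embedding we know how to remove them without losing constant query time. For a changing embedding, the known solutions restrict the updates or slow down the operations.

Specifically, an embedding with $m$ edges needs $m\log 12-O(\log m)$ bits in the worst case [30]. Ferres et al. [11] made Turán's $4m$-bit encoding [28] navigable in constant time and asked how to make it dynamic. Gagie, He and St Denis [14] did so in $4m+o(m)$ bits, with $O(\log m)$-time navigation and $O(\log^{1+\varepsilon}m)$-time updates.

We make three contributions. All are deterministic, and all times are worst-case. In this summary we omit the space for the tables and for the positions the user keeps track of; the theorems include both.

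1. We maintain a planar embedding in $m\log 12+O(m/t)$ bits with $O(1)$-time navigation and $O(t)$-time updates, for any $1\le t\le\sqrt{\log m}/\log\log m$. The updates include edge insertion, deletion and contraction, vertex splitting, and joining or separating components.
2. We prove this for every linked structure that excludes a fixed minor, under arbitrary pointer changes. The data structure is not told which class its inputs come from, and its space adapts to that class. Thus it also gives the optimal $3.245$ bits per vertex for triangulations under flips, and 2 bits per node for binary forests under rotations, links and cuts.
3. In $O(t\log m)$ time we can also report the degree of a vertex or the length of a face, and check whether an insertion would destroy planarity.

The obstacle is easy to state. An update may link two distant nodes, and recording that link takes $\Theta(\log n)$ bits. To keep the redundancy at $O(n/t)$ bits, we must therefore rebuild after about $n/(t\log n)$ updates. A linear-time rebuild would cost $t\log n$ per update, so we can afford only constant time for each *word* of the encoding.

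We meet this budget by keeping the structure cut into connected pieces, each of which fits in a constant number of words. Because the pieces are connected and a minor is excluded, the number of adjacent pairs of pieces is linear in the number of pieces. All the links between two pieces can be handled by one table lookup. We never compute a good partition from scratch. Instead, each rebuild improves the current one by a constant factor, which is enough to undo the damage done by the updates.

Section 2 reviews earlier work and Section 3 gives definitions. Section 4 shows how to split a piece while keeping both sides connected. Section 5 describes the data structure. Section 6 describes the rebuild and proves the general theorem. Section 7 applies it to embeddings, and Section 8 lists what remains open.

## 2. Related work

Castelli Aleardi, Devillers and Schaeffer [8] represented static triangulations and 3-connected planar graphs in optimal space with constant-time navigation. Blelloch and Farzan [6], building on Blandford et al. [5], did the same for planar embeddings and separable graphs, and asked about updates. These structures use two levels of decomposition and a table of all tiny pieces. Ours has the same layout. Meintrup [21] describes recent algorithms that run directly on such static encodings.

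Castelli Aleardi et al. [7] maintain triangulations with a boundary in $2.175$ bits per triangle, with flips and deletions in $O(\log^2 m)$ amortized time. Kammer and Meintrup [17] maintain a simple planar graph, without an embedding, in optimal space under contractions and deletions. They need linear total time and allow no insertions. The result closest to ours is that of Gagie et al. [14]. It numbers the vertices consecutively, which we do not.

Dynamic succinct trees have been studied extensively [23, 26, 10, 24]. The solutions with constant or nearly constant update time insert and delete single nodes. Tiny pointers [4] shorten the pointers of keyed structures by hashing. Kuszmaul and Kuszmaul [18] obtain a trade-off of the same form as ours for *labelled* graphs, whose entropy is $\Theta(\log n)$ bits per edge.

We borrow several techniques. Contracting stars of heaviest edges is due to Czygrinow et al. [9], and Levi and Ron [19] alternate it with separators. Coarsening a graph before separating it appears in [16]. Partitioning trees, and splitting by several weights in turn, go back to Frederickson [12, 13]. Cuts with two connected sides were studied by Seymour and Thomas [27]. Our background process follows global rebuilding [25] and real-time garbage collection [2], and our memory management follows [22, 26].

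## 3. Preliminaries

We use a word RAM with $\Theta(\log N)$-bit words, where $N$ is a known upper bound on the numbers of nodes and registers. We assume $N$ is large and write $L=\lceil\log N\rceil$; logarithms are binary. Space is the length of the prefix of memory in use. We fix a constant $\delta\in(0,1)$.

### 3.1. Linked structures

Fix an integer $\Delta\ge1$ and a finite set of colours. A *linked structure* $G$ has $n$ nodes, each with a colour and $\Delta$ numbered *ports*, and an involution on the set of all ports. Two ports exchanged by the involution form a *link*, and a fixed port is *null*. Graph terminology refers to the graph with one edge per link.

There are also $F$ *registers*. Each holds at most one node and $O(1)$ words of user data, and no node is in two registers. We write $f$ for $F$ plus the number of components of $G$.

A *query* returns the colour of a node, the node and port at the other end of a port, the node in a register, or the register holding a node. An *update* is a constant number of the following changes:

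- create a node with null ports, or delete such a node if it is in no register;
- recolour a node;
- link two null ports, or remove a link;
- change a register, add a register, or remove the last one.

Each node has a unique *name* of $O(L)$ bits, valid until the next update. A node that is needed after an update must be put in a register. Permanent names are impossible in $O(n)$ bits, since updates could arrange the named nodes along a path in any order.

A *piece* of $G$ is a set of nodes that induces a connected subgraph. One of its ports is *open* if its link leaves the piece. We choose a root and number the nodes by a breadth-first search that scans ports in order. The *type* of the piece records its colours, internal links, null ports and open ports under this numbering.

A class of linked structures has *rate* $\alpha$ if, for all $j$ and $b$, the pieces of its members with $j$ nodes and $b$ open ports have at most
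$$2^{\alpha j}(j+1)^{O(b+1)}$$
distinct types. In our applications $\alpha$ is the logarithm of the growth constant of the class.

### 3.2. Excluded minors

We fix $h$ and assume that $G$ has no $K_h$ minor after each update. Contracting disjoint pieces preserves this property. We use three facts about simple $K_h$-minor-free graphs on $v$ vertices.

- **(F1)** They have at most $dv$ edges, for an integer $d$ depending only on $h$ [20].
- **(F2)** In $O(v^{3/2})$ time one can find at most $h^{3/2}\sqrt v$ vertices whose removal leaves components of at most $2v/3$ vertices [1].
- **(F3)** There are $2^{O(v)}$ of them up to isomorphism, by (F2) and [5].

**Lemma 1** (cf. [12]). *For any $g\ge1$, a forest of maximum degree at most $\Lambda$ can be cut in linear time into subtrees of at most $\Lambda g$ nodes. Each subtree is a whole tree of the forest or has at least $g$ nodes.*

*Proof.* Root each tree. Going bottom-up, cut off a node's remaining subtree as soon as it has $g$ nodes. Such a subtree has at most $1+(\Lambda-1)(g-1)$ nodes, or $1+\Lambda(g-1)$ at the root. If fewer than $g$ nodes remain at the root, add them to an adjacent subtree, if there is one. ∎

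### 3.3. Memory

Apart from fixed tables, we store everything in $\mathrm{polylog}\,N$ arrays that grow and shrink at their ends. Memory is divided into pages of $Q=\lceil N^{\delta/4}\rceil$ words. Each array is addressed through a constant-depth tree of pages, and each page knows its position in its tree. New pages come from a doubly linked free list, or from the end of memory if the list is empty. Access and growth take $O(1)$ time. The overhead is a factor $1+O(1/Q)$ plus $O(1)$ pages per array.

Only the background program of Section 6 releases pages. It also *compacts* memory, by repeating the following step until the free list is empty. If the last page is free, drop it. Otherwise copy it to a free page, redirect its one tree entry, and free it. Writes made during a copy go to both pages. Compaction takes time linear in the size of memory. The space in use is thus determined by the largest number of live pages since the last compaction.

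## 4. Splitting a piece

A separator may shatter a piece, whereas we need both sides of each cut to stay connected.

**Lemma 2.** *There is a constant $\beta$ with the following property. Let $H$ be a piece with $j$ nodes, whose nodes have weights in $[0,\Delta]$ with total $\omega\ge4\Delta$. Then $H$ can be split into two pieces, each of weight at least $\omega/(4\Delta)$, that are joined by at most $\beta\sqrt j$ links.*

*Proof.* Let $\beta=\Delta h^{3/2}/(1-\sqrt{2/3})$. We first show that $H$ has an ordering, starting at any given node, in which every prefix is connected and is left by at most $\beta\sqrt j$ links of $H$.

This is trivial for $j=1$. Otherwise take a separator $Y$ from (F2), and partition $H$ into the components of $H-Y$ and the single nodes of $Y$. List these parts, starting with that of the given node, so that each later part is adjacent to an earlier one. Order each part by induction, starting at the given node or at a node adjacent to an earlier part. Every prefix is then connected. A link leaving a prefix either touches $Y$ or lies inside the one part that the prefix splits. There are at most $\Delta h^{3/2}\sqrt j+\beta\sqrt{2j/3}=\beta\sqrt j$ such links.

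Now let $S$ be the shortest prefix such that every component of $H-S$ has weight at most $\omega/2$, and let $v$ be its last node. Before $v$ was removed, it lay in a component $R$ of weight more than $\omega/2$. The graph $R-v$ has at most $\Delta$ components, of total weight more than $\omega/2-\Delta\ge\omega/4$. Its heaviest component $R'$ therefore has weight between $\omega/(4\Delta)$ and $\omega/2$.

Every link leaving $R'$ enters $S$. The complement of $R'$ is connected, because $S$ is connected and every component of $H-S$ is adjacent to it. ∎

We use the parameters
$$\Lambda=64\Delta,\qquad k=\lfloor\kappa L\rfloor,\qquad z=\lambda\sqrt k,\qquad K=\Lambda Dk,\qquad Z=\Lambda Dz .$$
The constants $D$ and $\lambda$ are fixed in Section 6.5, and the small constant $\kappa$ is chosen after them. We take $\lambda$ large enough that $z\ge64\Delta\beta\sqrt{2K}$, and $\kappa$ small enough that $K\le L$. Since $N$ is large, also $Z\le L$.

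**Lemma 3.** *Consider a piece with $j\le2K$ nodes and $b$ open ports, $e$ of which are marked. Suppose each split in two marks both ports of one link that it cuts. Then at most $16\Delta(j/k+b/z+e/\Lambda)$ splits, each cutting at most $\beta\sqrt{2K}$ links, divide the piece into pieces that each have at most $k$ nodes, $z$ open ports and $\Lambda$ marked ports.*

*Proof.* Give each piece the coordinates $(j/k,\,b/z,\,e/\Lambda)$. While some coordinate of some piece exceeds 1, apply Lemma 2, weighting each node by its contribution to that count.

Let $\theta=1/(4\Delta)$, and let $\Phi$ be the sum of $\max(0,x-\theta/2)$ over all coordinates $x$ of all pieces. First ignore the ports that a split opens or marks. The chosen coordinate is divided into two values of at least $\theta$, which lowers $\Phi$ by $\theta/2$. Dividing the other coordinates does not raise $\Phi$. The new open ports and marks then add at most $2\beta\sqrt{2K}/z+2/\Lambda\le\theta/4$. So each split lowers $\Phi$ by at least $\theta/4$, and initially $\Phi\le j/k+b/z+e/\Lambda$. ∎

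## 5. Data structure

The structure consists of a compressed *base*, which may be slightly out of date, and a small set of *records* that correct it.

### 5.1. Tables

By (F3), there are $2^{O(K)}$ types with at most $2K$ nodes and no $K_h$ minor. We list them by adding one node at a time and testing for the minor by exhaustive search. A type is then identified by a number of $O(K)$ bits.

Every table below has an index of $O(K)$ bits, and each entry can be computed by exhaustive search in $2^{O(K)}$ time. For small enough $\kappa$, all tables together take $O(N^{\delta/2})$ time and words.

The first time a type with $j$ nodes and $b$ open ports is stored in the base, it receives the next unused integer for that pair $(j,b)$ as its *code*. Two arrays translate between codes and type numbers. We only store types of pieces of $G$. Hence, if $G$ stays in a class of rate $\alpha$, a code has at most $\alpha j+O((b+1)\log L)$ bits.

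### 5.2. The base

The base is a collection of disjoint *clusters* that cover the nodes. A cluster is a connected induced substructure of an earlier version of $G$. It is partitioned into at most $L^{23}$ pieces, each with at most $K$ nodes and $Z$ open ports. The base stores the links inside clusters and none between them.

The *location* of a node consists of its cluster, the number of its piece and its number in the piece. This is also its name.

A cluster has a header of $O(1)$ words and a read-only *block*. For each piece, the block stores an offset, the values $j$ and $b$, the code, and a *boundary array*. The array has one entry of $O(\log L)$ bits per open port. The entry gives the other end of the link, or is blank if the link leaves the cluster. A boundary array has $O(Z\log L)=o(k)$ bits, so it can be used as a table index.

Reading a colour or following a link in the base takes $O(1)$ lookups. If the base has $n'$ nodes, $P$ pieces and $W$ open ports of pieces, its blocks take
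$$\alpha n'+O((P+W)\log L)\tag{1}$$
bits, plus $O(1)$ words per cluster.

Blocks with the same number of words are stored consecutively in one array, each with a pointer to its header. To free a block, we copy the last block of that array over it and then redirect the header of the moved block.

A newly created node forms a cluster with no block. We count it as one piece, all of whose ports leave the cluster.

### 5.3. Records

A node may be *pinned*, meaning that it has a record of $O(1)$ words in a global array. The record holds the node's location, its register, and a flag saying whether the node has been deleted. It may also hold *overrides* for the colour and for any of the ports. A port override is either null or gives the record and port at the other end.

The structure $G$ is given by the overrides where they exist and by the base elsewhere. We maintain three invariants:

- a link that is overridden at one end is overridden at both;
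- every port that leaves its cluster in the base has an override;
- every node in a register is pinned, and the register points to its record.

To find a node's record, each cluster has a *directory*. This is a trie of fan-out $\lceil\sqrt L\rceil$ and constant depth over the $O(\log L)$ bits that locate a node in the cluster. Trie nodes are appended to a vector owned by the cluster, and unpinning only blanks a leaf. The vector has polylogarithmic length, so a child pointer has $O(\log L)$ bits and a trie node fits in $O(1)$ words.

Vectors grow by doubling, with the copying spread over the appends. They take their space from an append-only arena. Thus finding a record and pinning a node take $O(1)$ worst-case time. A directory takes $O(1)$ words for each node ever pinned in it.

### 5.4. Queries and updates

A query looks for an override and otherwise reads the base. An update pins the $O(1)$ nodes that it affects and writes its changes in their records. Both take $O(1)$ time.

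Each update then runs the background program of the next section for $ct$ steps, where $c$ is a constant. It adds $O(1)$ steps if needed, so that no operation on a record, directory or page table is left half done.

## 6. Rebuilding

The background program works in *epochs*, each of which replaces every cluster. We first describe its operations on pieces, which take place in a workspace of polylogarithmic size.

### 6.1. Operations on whole pieces

We represent a partition of a substructure into pieces by their type numbers and their *cables*. The cable of two adjacent pieces lists the links between them as pairs of ports. Pieces will have at most $2K$ nodes and cables at most $4Z$ links, so a cable takes $o(k)$ bits. By (F1), the number of cables is at most $d$ times the number of pieces.

*Refining.* Suppose each piece is divided into smaller pieces by a fixed rule that depends only on its type and on a mask of $O(K)$ bits. One lookup per piece returns the new types and the new cables inside it. One lookup per old cable, indexed also by the types and masks of its ends, returns the cables into which it breaks. The time is linear in the number of new pieces.

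*Merging.* Suppose we are given disjoint connected groups of at most $\Lambda D$ pieces each. One lookup per group, indexed by its types and internal cables, returns the type of the union. One lookup per remaining cable renumbers its ports. We bring parallel cables together by radix sort and concatenate them. The time is linear in the number of old pieces.

In both cases the table entries also give the correspondence between old and new node numbers. We can therefore translate a node in either direction in $O(1)$ time.

### 6.2. Improving the pieces

Let $\eta=z/(2Z)=1/(2\Lambda D)$.

**Lemma 4.** *Let $J$ be an induced substructure with $n_J$ nodes, $c_J$ components and $x_J$ links leaving it. Suppose $J$ is partitioned into $P_0$ pieces of at most $K$ nodes each, with $W_0$ open ports in total and cables of at most $Z$ links. Let $E$ be the sum of $\max(0,b-Z)$ over the pieces, where $b$ is the number of open ports, and let*
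$$A=2P_0+16\Delta(n_J/k+W_0/z).$$
*In $O(A)$ time we can repartition $J$ into pieces of at most $K$ nodes and $Z$ open ports each, with constant-time translation of nodes. The numbers of pieces and of open ports become*
$$P_1\le A/D+c_J,\qquad W_1\le(1-\eta)W_0+2\eta dzP_0+x_J+2E+2\beta\sqrt{2K}\,A .$$

*Proof.* There are three steps.

*Step 1.* Call a cable *heavy* if it has at least $z$ links. Find a maximal matching of heavy cables, say of size $M$, and merge the matched pairs.

The light cables account for at most $2dzP_0$ open ports. Every heavy cable touches a matched piece, so the heavy cables have at most $2MZ+E$ links in total. Hence
$$W_0\le x_J+2dzP_0+4MZ+2E .$$
Merging closes at least $2zM=\eta\cdot4MZ$ ports. It therefore leaves at most $(1-\eta)W_0+2\eta dzP_0+x_J+2E$ open ports.

*Step 2.* Take a spanning forest of the graph of pieces and cables. For each forest edge, mark both ports of one of its links. This makes at most $2P_0$ marks. Refine every piece as in Lemma 3, using the marks as the mask.

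The number of resulting pieces is at most $P_0+16\Delta(n_J/k+W_0/z+2P_0/\Lambda)\le A$. The splits open at most $2\beta\sqrt{2K}A$ ports. The marked links form a spanning forest of the new pieces, with $c_J$ trees and maximum degree at most $\Lambda$.

*Step 3.* Apply Lemma 1 to such a forest with $g=D$, and merge each subtree. This leaves at most $A/D+c_J$ pieces. Each has at most $\Lambda Dk=K$ nodes and $\Lambda Dz=Z$ open ports, and no port is opened. ∎

### 6.3. Forming clusters

**Lemma 5.** *Suppose $J$ is partitioned into $P_1=O(L^{48})$ pieces with at most $Z$ open ports each. In $O(P_1)$ time we can group them into connected clusters of at most $L^{23}$ pieces, so that $O(P_1/L)$ links of $J$ join different clusters.*

*Proof.* The graph of pieces has maximum degree at most $Z\le L$. Apply Lemma 1 to a spanning forest with $g=L^{16}$. We obtain connected *groups* of at most $L^{17}$ pieces. A component with at most $L^6$ groups becomes a cluster.

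Consider a component with $P'$ pieces and $M>L^6$ groups. Then $M\le P'/L^{16}=O(L^{32})$. Apply (F2) recursively to its graph of groups, until every remaining component has at most $L^6$ groups. Each of these components becomes a cluster, as does each removed group.

A call on $s$ groups removes $O(\sqrt s)$ of them and takes $O(s^{3/2})$ time. We share both costs equally among its $s$ groups. Since $s$ falls geometrically and stays above $L^6$, we remove $O(M/L^3)$ groups in total. The time is $O(M^{3/2})=O(ML^{16})=O(P')$. At most $L^{18}$ links leave a group, so we cut $O(ML^{15})=O(P'/L)$ links. ∎

### 6.4. An epoch

Let $G_0$ be the structure at the start of the epoch. We call the clusters that exist at that time *old*, and those created during the epoch *new*. The two generations have separate header arrays and arenas. A node is *special* if it is pinned at the start of the epoch.

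Until phase 3 below begins, no record is removed, and a record saves a copy of itself before its first change. The background program can therefore read $G_0$ in the clusters it has not yet replaced, whatever the updates do.

Each record has an old and a new location field. The new field is the valid one if the old field is blank, or if the old cluster has been *switched* in step 2(e). The two fields exchange roles between epochs.

**Phase 1: choosing stars.** Build the graph $\Gamma$ of old clusters, weighting each edge by the number of links of $G_0$ between its ends. All those links are overrides, so it suffices to radix sort the records.

Each cluster picks its heaviest incident edge, with ties broken by a fixed order. The picked edges form a forest. Root its trees, divide the edges by the parity of their depth, and keep the heavier class. This is a set of disjoint stars. Each uncovered cluster forms a star by itself. A cluster has at most $L^{24}$ nodes and $\Delta L^{24}$ neighbours, so a star has $O(L^{48})$ nodes.

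**Phase 2: replacing the stars.** For each star in turn, let $J$ be the substructure of $G_0$ that it induces, and do the following.

(a) *Load.* Read the blocks, obtaining the cables of each piece by one lookup on its type and boundary array. Refine each piece into its special nodes, as single pieces, and the components of the rest. A node that is not special has the same colour and links in the base as in $G_0$. So those components and their cables are already correct for $G_0$. Drop the special nodes that were deleted before the epoch. Recompute from $G_0$ the types of the other special nodes and the cables between them. We now have a partition of $J$.

(b) *Build.* Apply Lemma 4 and then Lemma 5. Write the blocks of the new clusters, filling the boundary arrays with $O(1)$ lookups per cable.

(c) *Pin.* Consider each link of $J$ between different new clusters. If its ports have no overrides, pin its ends and write the link as an override. This does not change $G$.

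(d) *Translate.* Scan the directories of the star. For each pinned node of $J$, fill in its new location and insert it in the directory of its new cluster. From the start of this step, an update that pins a node of the star does the same at once, in $O(1)$ time.

(e) *Switch.* Set one flag, shared by the star's clusters, that makes the new locations valid. Then free the old blocks.

The switch preserves $G$. A port with no override has had none since the epoch began, so its link is the same in $G$ and $G_0$. That link lay inside an old cluster, so it belongs to $J$. By step (c) it does not join two new clusters, so the new base stores it. The same reasoning applies to colours and null ports. It also shows that every port leaving a new cluster has an override.

**Phase 3: cleaning up.** Scan the record array from its end to its beginning. In each record, erase the saved copy and the old location. Erase every override that agrees with the base, at both ends if it is a link.

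Remove the record if its node was deleted before the epoch. Remove it also if it now has no override, register or deletion flag. Fill the hole with the last record, redirecting the $O(1)$ pointers to that record. The moved record has already been scanned, or was created after the scan began.

Finally, discard the old headers and arena, release unused pages, and compact memory.

After this phase, a pinned node was affected by an update of this epoch, is in a register, or has a link to another cluster.

### 6.5. Analysis

We assume $1\le t\le\sqrt L/\log L$ and define
$$\mu(G)=n/k+tf+N^{\delta/2}.$$
At the start of an epoch, let $P$ and $W$ be as in (1). Let $X$ be the number of links of $G$ between different clusters, and let $u$ be the number of updates in the previous epoch. Put $p=4\Delta$ and $q=8dp$, and let $a\le1$ be a small constant. The state is *$\mu$-good* if $\mu\ge\mu(G)$ and
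$$X\le\mu/t,\qquad P\le p\mu,\qquad W\le qz\mu,\qquad u\le a\mu/t .$$

**Lemma 6.** *The constants can be chosen, together with some $\zeta\in(0,1/8]$, so that the following holds. An epoch that starts in a $\mu$-good state spans $U\le a\mu/(2t)$ updates. It ends in a $\mu'$-good state, where $\mu'=\max\{(1-\zeta)\mu,\ \mu(G)\}$ and $G$ is the structure at its end.*

*Proof.* We choose the constants in the order $D,\lambda,\zeta,\kappa,a,c$. No hidden constant depends on $a$ or $c$.

*Records.* By the last remark of Section 6.4, the initial number of records is
$$\rho\le2X+F+O(u)\le4\mu/t,$$
if $a$ is small. An old cluster contains a pinned node or was a whole component when the previous epoch began. So there are $O(\mu/t)$ old clusters.

*Pieces.* We sum the quantities of Lemma 4 over all stars. Isolating a special node adds at most $\Delta$ pieces and $O(1)$ open ports. Hence
$$\sum P_0\le P+\Delta\rho\le2p\mu,\qquad \sum W_0\le qz\mu+O(\mu),\qquad \sum(x_J+E)=O(\mu).$$
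Also $\sum c_J\le f+X\le2\mu$. For large $N$ we get $\sum A\le D\mu$, where we define
$$D=4p+16\Delta(q+2).$$
Therefore $\sum P_1\le3\mu$. Since $4dp=q/2$,
$$\sum W_1\le(1-\eta/2)\,qz\mu+\frac{2\beta D\sqrt{2\Lambda D}}{\lambda}\,z\mu+O(\mu).$$
Choose $\lambda$ so that the middle term is at most $\eta qz\mu/4$. By Lemma 5, the new clusters cut $O(\mu/L)=o(\mu/t)$ links inside the stars.

*Links between clusters.* The old clusters that have blocks are pieces of the structure $G^-$ from which the previous epoch started. All but $O(u)$ of the links counted in $\Gamma$ are also links of $G^-$. These links define a weighted subgraph $\Gamma^-$ that has no $K_h$ minor and has weight at least $X-O(u)$.

By (F1), we can orient $\Gamma^-$ with out-degree at most $2d$. So the picks of all clusters together weigh at least $1/(2d)$ of the weight of $\Gamma^-$. An edge is picked at most twice, and we keep at least half the weight of the forest. The stars therefore contain at least $\gamma(X-O(u))$ of the $X$ links, where $\gamma=1/(8d)$. At the end of the epoch, the number of links between clusters is at most
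$$(1-\gamma)\mu/t+O(u+U)+o(\mu/t).$$

*Time.* During the epoch there are $O(\mu/t+U)$ records and new clusters, and the new directories take $O(\mu/t+U)$ words. The same bound for the previous epoch, whose parameter was at most $2\mu$, shows that the old directories take $O(\mu/t+U)$ words. A piece takes $O(1)$ words, so all of memory is $O(\mu+U)$ words.

Phases 1 and 3 take time linear in these quantities. Phase 2 takes a further $O(\sum A)$ time. The epoch thus has at most $C(\mu+U)$ steps, for a constant $C\ge1$. Each update but the last performs at least $ct$ of them, so $(U-1)ct\le C(\mu+U)$. With $c=\lceil8C/a\rceil$ and $N$ large, this gives $U\le a\mu/(2t)$.

*Conclusion.* The updates add $O(U)$ pieces and open ports. Take $\zeta=\min(\gamma,\eta)/8$. For small enough $a$ and large $N$, the final values satisfy
$$X\le(1-\zeta)\mu/t,\qquad P\le(1-\zeta)p\mu,\qquad W\le(1-\zeta)qz\mu .$$
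Also $U\le a\mu'/t$, because $\mu'\ge\mu/2$. ∎

An update changes $\mu(G)$ by $O(t)$, so an epoch changes it by $O(a\mu)$. For small $a$ this is at most $\zeta\mu$. Hence, once an epoch starts in a $\mu(G)$-good state, so do all later epochs.

To reach such a state from a structure in pointer form with at most $n$ registers, we make every node its own cluster. We pin the nodes that are in registers or have links to other nodes. This state is $\mu$-good for $\mu=\max\{\mu(G),\Delta tn\}$, and its directories take $O(\mu/t)$ words. We then run epochs without updates. The parameter falls geometrically to $\mu(G)$, and the total time is $O(tn+N^\delta)$.

It remains to bound the space during an epoch with $\mu=\mu(G_0)$. Outside the current star, each node is in at most one block, and the blocks contain $n+O(\mu/t)$ nodes. By (1), they take
$$\alpha n+O(\mu z\log L+\mu L/t)=\alpha n+O(\mu L/t)$$
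bits. Here we used $t\le\sqrt L/\log L$.

The records, registers, headers, directories and the graph $\Gamma$ take $O(\mu/t)$ words. So do the workspace and the paging overhead. The tables take $O(N^\delta)$ bits. Finally, $\mu L/t=O(n/t+fL+N^\delta)$. We have proved our main result.

**Theorem 1.** *Fix $h$, $\Delta$, a finite set of colours and $\delta>0$, and let $1\le t\le\sqrt L/\log L$. A linked structure that has no $K_h$ minor after each update can be maintained deterministically, with $O(1)$ worst-case time per query and $O(t)$ worst-case time per update. If it stays in a class of rate $\alpha$, the data structure occupies at all times*
$$\alpha n+O(n/t+f\log N+N^\delta)$$
*bits, where $n$ is the current number of nodes and $f$ the current number of registers and components. It does not need to know the class, and it can be built in $O(tn+N^\delta)$ time.*

## 7. Planar embeddings

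### 7.1. Half-edge operations

We regard each edge as two *darts*, exchanged by $\mathsf{mate}$. The permutation $\mathsf{next}$ gives the following dart counter-clockwise around a vertex, and $\mathsf{prev}$ is its inverse. The vertices are the cycles of $\mathsf{next}$ and the faces are the cycles of $\mathsf{next}\circ\mathsf{mate}$. Loops and multiple edges are allowed. As in a half-edge structure, each component has at least one edge and is embedded on its own.

Each dart becomes a node with three ports, for $\mathsf{next}$, $\mathsf{prev}$ and $\mathsf{mate}$. The resulting graph is the embedding with each vertex replaced by a cycle, so it embeds in the same surface. Inserting, deleting or contracting an edge changes $O(1)$ links. So does splitting a vertex, and so does the splice operation of Guibas and Stolfi [15].

**Lemma 7.** *Planar embeddings have rate $(\log12)/2$, as do embeddings in any fixed orientable surface. Simple triangulations of the sphere have rate $\log(256/27)/6$.*

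*Proof.* Consider a piece with $j$ darts and $b$ open ports. Let $H$ be the embedding formed by the edges that have a dart in the piece. It is connected, has $e\le(j+b)/2$ edges, and retains every internal link of the piece.

The type of the piece is determined by $H$, rooted at the root of the piece, together with the set of $b$ open ports. There are $(j+1)^{O(b)}$ choices for that set. There are $12^e e^{O(1)}$ rooted embeddings with $e$ edges, both in the plane [30] and in any fixed orientable surface [3]. This proves the first claim.

Now suppose the piece comes from a simple triangulation. Call the corner of $H$ after a dart *bad* unless the dart is in the piece and its $\mathsf{next}$ link is internal. At most $b$ corners are bad. Three consecutive good corners of a face close an original triangle. So the faces of $H$ that are not original triangles have total length at most $3b$.

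By Euler's formula, $H$ has $v\le2+e/3+b\le j/6+2b+2$ vertices. If $v\ge3$, we can complete $H$ to a simple triangulation by adding $3v-6-e\le3b$ edges. There are at most $(256/27)^v$ rooted simple triangulations on $v$ vertices [29], and $(j+1)^{O(b)}$ ways to specify the added edges. ∎

Combining Lemma 7 with Theorem 1 gives the following.

**Theorem 2.** *Let $1\le t\le\sqrt L/\log L$. A planar embedding with $m$ edges can be stored in*
$$m\log12+O(m/t+f\log N+N^\delta)$$
*bits, with $\mathsf{next}$, $\mathsf{prev}$ and $\mathsf{mate}$ in $O(1)$ worst-case time. Any change of $O(1)$ half-edge pointers that leaves a planar embedding takes $O(t)$ worst-case time. The same holds in any fixed orientable surface. If the embedding is always a simple triangulation of the sphere, with $v$ vertices, the leading term becomes $v\log(256/27)\approx3.245v$.*

Suppose $m\ge N^{\Omega(1)}$ and $f=o(m/\log m)$. A constant $t$ then gives $(\log12+\varepsilon)m$ bits with constant time for every operation. Any $t\in\omega(1)$ gives $m\log12+o(m)$ bits.

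Ferres et al. [11] also asked about almost planar graphs whose bridges and tunnels are identified. We can store each such edge as two pendant edges whose tips are held in paired registers. This costs $O(\log N)$ bits per edge and changes no time bound.

Binary forests have rate 2, since a piece is determined by a binary tree, a root and a set of open ports. So Theorem 1 also maintains them in $2n+O(n/t+f\log N+N^\delta)$ bits under rotations, links and cuts.

### 7.2. Degrees, faces and planarity checks

Theorem 2, like an ordinary half-edge structure, trusts the user to preserve planarity. To remove this assumption, let $\ell=tL$. On every vertex cycle and face cycle of length at least $\ell$, we choose *landmark* darts whose consecutive gaps lie in $[\ell,2\ell)$. Shorter cycles have no landmarks.

The landmarks are held in registers. Those of each cycle form a balanced tree that supports splitting and concatenation and stores sums of gaps. The tree nodes live in the registers' user data. We keep the registers contiguous by moving the last one into any hole, and the user's own registers are reached through one indirection. There are $O(m/\ell)$ landmarks, so they take $O(m/t)$ bits.

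From any dart, $O(\ell)$ steps reach a landmark or complete the cycle. We then climb to the root of the tree. This gives the length of the cycle and decides whether two darts lie on the same cycle.

An update cuts and rejoins cycles at $O(1)$ places. Before it, we find the nearest landmarks on both sides of each place and split the trees there. After it, each affected cycle consists of $O(1)$ intact runs of gaps, separated by stretches of total length $O(\ell)$. We divide each stretch into legal gaps, first absorbing a neighbouring gap if the stretch is too short. Then we concatenate the trees. This changes $O(1)$ landmarks and takes $O(\ell)$ time, using $O(1)$ temporary registers.

In a connected planar embedding, an edge between two corners preserves planarity exactly when the corners lie on one face. An edge is a bridge exactly when its darts lie on one face, and a loop exactly when they lie on one vertex. We therefore obtain the following.

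**Theorem 3.** *A connected planar embedding can be maintained in the space and navigation time of Theorem 2, with the following operations in $O(t\log N)$ worst-case time:*

- *report the degree of a vertex or the length of a face;*
- *decide whether two darts share a vertex or a face;*
- *insert, delete or contract an edge, or split a vertex, rejecting the update if it would destroy planarity or connectivity.*

For a large enough constant $t$, this improves on the space, navigation time and update time of Gagie et al. [14] simultaneously.

## 8. Conclusions and future work

We have shown that the pointers of a minor-free linked structure can be removed at almost no asymptotic cost in time, even when they change arbitrarily. For planar embeddings, this reaches Tutte's bound with the operations of a half-edge structure.

Our result has two limitations. First, we obtain constant update time with $\varepsilon m$ redundant bits, or $o(m)$ redundant bits with any superconstant update time. We do not know whether both can be had at once, and we prove no lower bound for this trade-off. Second, the constants are far too large for the structure to be implemented as described.

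It would also be interesting to support adjacency queries, and to extend the theorem to all classes with small separators, such as tetrahedral meshes. There the graph of pieces need not be sparse, so both the word-parallel rebuild and the choice of stars would need new ideas.
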